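# Critical orbits versus typical orbits: the invariance principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_a(x)=1-ax^2$, and let $\varphi$ be a Hölder function or $\log|T_a'|$. We show that if $a$ is drawn from any absolutely continuous probability measure on the set of non-regular parameters, then almost surely
$$\sum_{i=0}^{n-1}\varphi(T_a^i(1))=n\int\varphi\,d\mu_a+\sigma(a)W(n)+O\big((\log n)^2\big).$$
Here $\mu_a$ is the absolutely continuous invariant measure and $W$ is a standard Brownian motion. Such a statement was known only for Hölder $\varphi$, on certain Cantor sets near Misiurewicz parameters, with error $O(n^{2/5+\epsilon})$. We also prove that when $\sigma(a)>0$, any error $O((\log n)^\beta)$ with $\beta\ge1$ that holds for typical orbits is inherited by the critical orbit.

## 1. Introduction: background and motivation

Let $X=[-1,1]$ and, for $a\in[1,2)$, let $T_a:X\to X$ be the map $T_a(x)=1-ax^2$. Its critical point is $0$ and its critical value is $1$. The parameter $a$ is *regular* if $T_a$ has an attracting cycle, and we write $\mathcal N$ for the set of non-regular parameters. This set has positive Lebesgue measure [12]. For almost every $a\in\mathcal N$ the map $T_a$ has a unique absolutely continuous invariant probability measure $\mu_a$ [18]. Given an observable $\varphi(a,x)$, put
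$$S_n(a,x):=\sum_{i=0}^{n-1}\varphi(a,T_a^ix),$$
$$m(a):=\int\varphi(a,\cdot)\,d\mu_a,\qquad \sigma(a)^2:=\lim_{n\to\infty}\frac1n\int\big(S_n(a,\cdot)-nm(a)\big)^2d\mu_a .$$

There are two ways to make these sums random. In the *phase problem*, $a$ is fixed and $x$ has law $\mu_a$. In the *parameter problem*, $x=1$ is fixed and $a$ is random. In either case the sums satisfy the *almost sure invariance principle* (ASIP) with error $O(r_n)$ if some extension of the probability space carries a standard Brownian motion $W$ with
$$S_n=nm(a)+\sigma(a)W(n)+O(r_n)\quad\text{almost surely.}\tag{1}$$
The implied constant may be random. When $r_n=o(\sqrt n)$ and $\sigma>0$, this implies the central limit theorem, the law of the iterated logarithm and their functional forms.

For the phase problem, an ASIP was proved by Melbourne and Nicol [19]. The following rate is due to Cuny, Dedecker, Korepanov and Merlevède [8].

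**Theorem 1** ([8]). *If $T_a$ satisfies the Collet–Eckmann condition and $\varphi$ is Hölder, then the phase problem satisfies the ASIP with error $O((\log n)^2)$.*

Much less is known about the parameter problem. Avila and Moreira [3] proved the law of large numbers for almost every $a\in\mathcal N$. Schnellmann [22] proved a parameter ASIP for families of piecewise expanding maps. For the quadratic family, the strongest result we know is that of Aspenberg, Baladi and Persson [1]. Near each mixing Misiurewicz parameter they construct a Cantor set of positive measure. On it they prove the ASIP for Hölder observables of non-zero variance, with error $O(n^\gamma)$ for every $\gamma>2/5$. They name the extension to a fatter set of parameters as the most desirable improvement of their theorem. They also report work in progress of Gao and Shen on the law of the iterated logarithm for almost every mixing Collet–Eckmann parameter.

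One would like (1) to hold on all of $\mathcal N$, with the error term of Theorem 1. We prove this here. There are two obstacles. The points $T_a^i(1)$ are not the orbit of a fixed map as $a$ varies. Moreover, $\mathcal N$ is nowhere dense, and the mixing constants of $T_a$ are not uniform on it.

The first obstacle has a counterpart in quantitative recurrence, where the target $B(x,\psi(n))$ moves with the point $x$. Levesley, Li, Simmons and Velani [16] remove it by cutting the space into cells so small that the target can be frozen on each cell. Mixing then applies, and a variance argument completes their proof. We use the same idea, freezing the map instead of the target (Lemma 5). A variance argument then turns Theorem 1 into an estimate for finite times (Lemma 6). To deal with the second obstacle, we freeze the map at the parameter under study. No parameters are excluded and no uniformity is needed.

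## 2. The setup and statement of results

Write $x_n(a):=T_a^n(1)$ and $D_n(a):=(T_a^n)'(1)$. The notation $A\ll B$ means $A=O(B)$. Constants may depend on the observable and on the parameter $a$ under study. We use the following known facts.

**[F1]** ([2, Theorems A and B]) Almost every $a\in\mathcal N$ is *good*, meaning that
$$\liminf_{n\to\infty}\frac{\log|D_n(a)|}{n}>0,\qquad \limsup_{n\to\infty}\frac{-\log|x_n(a)|}{\log n}=1 .$$
For good $a$ the points $x_n(a)$ are distinct, and $|x_j(a)|\gg n^{-2}$ for $j\le n$.

**[F2]** By the chain rule,
$$x_n'(a)=D_n(a)\tau_n(a),\qquad \tau_n(a):=-\sum_{i<n}\frac{x_i(a)^2}{D_{i+1}(a)}.$$
For good $a$, the limit of $\tau_n(a)$ is non-zero ([24, Theorem 3], [17]; see [7, §3] for this normalisation).

**[F3]** ([6], [20]) For good $a$, the support $\Lambda$ of $\mu_a$ is a finite cycle of closed intervals with $0$ in its interior. Every interval in $\Lambda$ has an iterate containing a neighbourhood of $0$, and finitely many of its iterates cover $\Lambda$. There is an interval $Y\subset\Lambda$ and an induced map $F=T_a^{R}:Y\to Y$ with the following properties.

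- Up to a null set, $Y$ is a countable union of intervals on which $R$ is constant and which $F$ maps diffeomorphically onto $Y$.
- We have $\inf|F'|>1$, and $\mathrm{Leb}\{R>n\}$ decays exponentially.
- For some $\eta>0$, all $y,y'$ in the same interval and all $j\le R(y)$,
$$\big|\log(F'(y)/F'(y'))\big|\ll|Fy-Fy'|^\eta,\qquad |T_a^jy-T_a^jy'|\ll|Fy-Fy'|.$$

Throughout, the observable has the form
$$\varphi(a,x)=\varphi_0(a,x)+s\log|x|,\tag{2}$$
where $s\in\mathbb R$ and $\varphi_0$ is $\alpha$-Hölder on $[1,2]\times X$ for some $\alpha\in(0,1]$. We let $\nu$ be any absolutely continuous probability measure with $\nu(\mathcal N)=1$.

**Theorem 2.** *If $a$ has law $\nu$, then the sums $S_n(a,1)$ satisfy the ASIP with error $O((\log n)^2)$. If $s\ne0$, then $\sigma(a)>0$ for every good $a$.*

The choice $\varphi=\log|T_a'(x)|=\log 2a+\log|x|$ describes the fluctuations in the Collet–Eckmann condition. It also measures how well $a$ is approximated by superstable parameters. Let $d_n(a)$ be the distance from $a$ to the set of $b\in[1,2)$ for which $0$ is $T_b$-periodic with period at most $n$.

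**Theorem 3.** *Let $a$ have law $\nu$, and let $m$ and $\sigma>0$ be associated with $\varphi=\log|T_a'|$. With a single Brownian motion $W$, each of*
$$\log|D_n(a)|,\qquad \log|x_n'(a)|,\qquad -\log d_n(a)$$
*almost surely equals $nm(a)+\sigma(a)W(n)+O((\log n)^2)$. In particular each satisfies the central limit theorem under $\nu$, and the law of the iterated logarithm for almost every $a\in\mathcal N$.*

Both theorems rest on the following transference principle.

**Theorem 4.** *Let $\beta\ge1$. Suppose that for $\nu$-almost every $a$ we have $\sigma(a)>0$ and the phase problem for $T_a$ satisfies the ASIP with error $O((\log n)^\beta)$. Then the parameter problem, with $a$ of law $\nu$, satisfies the ASIP with error $O((\log n)^\beta)$.*

**Remark 1.** The logistic maps used in [1] are conjugate to the maps $T_a$ by affine maps that depend smoothly on the parameter. Their observables are therefore of the form (2). We may take $\nu$ to be normalised Lebesgue measure on any subset of $\mathcal N$ of positive measure. So Theorem 2 contains the main theorem of [1] and gives the extension asked for there. It also includes renormalisable parameters, and it replaces a power of $n$ by $(\log n)^2$.

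**Remark 2.** The error in Theorem 3 cannot be $o(\log n)$. By [F1], the increments of $\log|D_n(a)|$ are below $-(1-o(1))\log n$ infinitely often, while those of $W$ are $O(\sqrt{\log n})$. We do not remove the remaining factor $\log n$. The authors of [8] expect their rate to improve to $O(\log n)$. By Theorem 4, such an improvement passes to the parameter problem wherever $\sigma>0$.

## 3. A mechanism for establishing invariance principles

Fix $\epsilon\in(0,1]$ and put
$$n_1:=2,\qquad \ell_k:=\lceil\epsilon n_k\rceil,\qquad n_{k+1}:=n_k+\ell_k .$$
Thus $\log n_k\asymp k$. The next lemma builds a Brownian motion block by block, in the manner of Berkes and Philipp [5]. The error inherited from earlier blocks is absorbed as a small drift, so errors do not accumulate. Its last step is a change of measure; for the phase problem, results of that kind are in [13] and [11].

We repeatedly use the fact that two couplings of standard Borel random variables can be glued along a common marginal.

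**Lemma 1.** *Let $f_n$ be measurable functions on $[1,2)$. Let $\mathcal P_k$ be successively finer countable partitions of $[1,2)$ into intervals, up to null sets. Suppose that for $n\le n_k$ the oscillation of $f_n$ on each atom of $\mathcal P_k$ is at most a fixed constant.*

*For each $k$ and $\omega\in\mathcal P_k$, let $m_\omega\in\mathbb R$ and $\sigma_\omega,r_\omega\ge0$ be numbers for which a uniform point $b\in\omega$ can be coupled with a Brownian motion $W$ so that*
$$\mathbb P\Big(\max_{j\le\ell_k}\big|f_{n_k+j}(b)-f_{n_k}(b)-jm_\omega-\sigma_\omega W(j)\big|>r_\omega\Big)\le\frac1{n_k}.\tag{3}$$
*Write $m_k,\sigma_k,r_k$ for these numbers at the atom containing $a$. Suppose that $\beta\ge1$ and that for $\nu$-almost every $a$ there are $m(a)$ and $\sigma(a)>0$ with*
$$m_k=m(a)+O(n_k^{-1}),\qquad \sigma_k=\sigma(a)+O(n_k^{-1/2}),\qquad r_k\ll k^\beta.\tag{4}$$
*Then, under $\nu$, the sequence $f_n$ satisfies the ASIP with error $O((\log n)^\beta)$.*

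*Proof.* First let $a$ be uniform on $[1,2)$. Let $U_0,U_1,\dots$ be independent uniform variables, independent of $a$. Let $\mathcal G_k$ be generated by $U_0,\dots,U_{k-1}$ and the atom of $\mathcal P_k$ containing $a$. Given $\mathcal G_k$, the point $a$ is uniform on that atom.

We construct a standard Gaussian random walk $W$ that is $\mathcal G_k$-measurable up to time $n_k$. Its first $n_1$ steps are generated from $U_0$. All the new randomness in block $k$ is taken from $U_k$.

Suppose that $W$ is defined up to time $n_k$. Choose $b$ uniformly in the atom of $\mathcal P_{k+1}$ containing $a$. Given $\mathcal G_k$, the point $b$ is uniform on the atom of $\mathcal P_k$. Use the coupling (3) to generate from $b$ a vector $G_k\in\mathbb R^{\ell_k}$ of Brownian increments. Then $G_k$ is $\mathcal G_{k+1}$-measurable, and it is standard Gaussian given $\mathcal G_k$. By the Borel–Cantelli lemma and the oscillation bound, almost surely for large $k$ and all $j\le\ell_k$,
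$$f_{n_k+j}(a)-f_{n_k}(a)=jm_k+\sigma_k(G_{k,1}+\dots+G_{k,j})+O(r_k+1).\tag{5}$$

Let $b_k$ be the midpoint of the atom of $\mathcal P_k$ containing $a$, and put
$$E_k:=f_{n_k}(b_k)-n_km_k-\sigma_kW(n_k).$$
Call block $k$ *active* if $\sigma_k>0$ and $|E_k|\le\sigma_k\ell_k^{1/4}$. Put $h_k:=E_k/(\sigma_k\ell_k)$ if it is active, and $h_k:=0$ otherwise.

The number $h_k$ is $\mathcal G_k$-measurable. So, given $\mathcal G_k$, the law of $G_k+(h_k,\dots,h_k)$ is within $|h_k|\sqrt{\ell_k}\le\ell_k^{-1/4}$ of the standard Gaussian law in total variation. By maximal coupling there is a $\mathcal G_{k+1}$-measurable vector $G_k'$, standard Gaussian given $\mathcal G_k$, that equals $G_k+(h_k,\dots,h_k)$ except with probability at most $\ell_k^{-1/4}$. We take $G_k'$ as the increments of $W$ in block $k$. The increments of $W$ are then independent standard Gaussians, and almost surely the exception occurs only finitely often.

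Now suppose that $a$ satisfies (4), and put $e_n:=f_n(a)-nm(a)-\sigma(a)W(n)$. Almost surely $W(n)\ll\sqrt{n\log n}$. Hence for $n\le n_{k+1}$, replacing $m(a),\sigma(a)$ by $m_k,\sigma_k$ changes $e_n$ by $O(\sqrt k)$. With (5) this gives
$$E_k=e_{n_k}+O(k^\beta),\qquad e_{n_k+j}=E_k-j\sigma_kh_k+O(k^\beta)\quad(j\le\ell_k).\tag{6}$$
The number $E_k-\ell_k\sigma_kh_k$ is $0$ or $E_k$, so (6) gives $E_k\ll k^{\beta+1}$. Since $\sigma_k\to\sigma(a)>0$ and $\ell_k$ grows geometrically, all large blocks are active. Then (6) with $j=\ell_k$ gives $e_{n_{k+1}}\ll k^\beta$. Using (6) again, $e_n\ll(\log n)^\beta$ for all large $n$.

Finally, multiply the probability measure by the density of $\nu$. Now $a$ has law $\nu$, and the bound on $e_n$ holds almost surely. The new law of the increments of $W$ is absolutely continuous with respect to the law of independent standard Gaussians. By Kolmogorov's zero–one law, the two laws agree on tail events.

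Goldstein's theorem [10] states that two random sequences whose laws agree on tail events can be coupled so that they almost surely coincide from some index on. So we can change finitely many increments of $W$ and obtain a standard Gaussian walk. This changes $e_n$ by $O(1)$, and the walk extends to a Brownian motion. ∎

### 3.1. The proof of Theorem 4 modulo two propositions

Put $f_n(a):=S_n(a,1)$ and $Q:=5+1/\alpha$. For $n\ge2$, call an interval $\omega\subset[1,2)$ *$n$-tame* if $|\omega|\le n^{-Q}$ and
$$x_j(b)\ne0,\qquad |x_j(b)-x_j(b')|\le n^{-Q}|x_j(b')|\qquad(b,b'\in\omega,\ 0\le j\le n).\tag{7}$$
Each $x_j$ is a non-zero polynomial. So all but finitely many $a$ lie in a largest half-open dyadic $n$-tame interval, which we denote by $\omega_n(a)$.

Let $\mathcal P_k$ be the partition into the intervals $\omega_{n_k}(a)$. An $(n+1)$-tame interval is $n$-tame, so these partitions are successively finer. For $n\le n_k$, the oscillation of $f_n$ on an atom of $\mathcal P_k$ is $O(n_k^{1-\alpha Q})=O(1)$, with a constant depending only on $\varphi$.

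Let $\omega\in\mathcal P_k$, and write $n=n_k$, $\ell=\ell_k$ and $\ell'=\lfloor\ell/2\rfloor$. For $b$ uniform in $\omega$, put
$$Z_j:=f_{n+j}(b)-f_n(b).$$
Let $H$ be $Z_\ell-Z_{\ell'}$ truncated to $[-n^2,n^2]$, and define
$$m_\omega:=\frac{\mathbb EH}{\ell-\ell'},\qquad \sigma_\omega^2:=\frac{\operatorname{Var}H}{\ell-\ell'}.$$
Let $r_\omega$ be the least positive integer for which a coupling satisfying (3) exists. Let $r'_\omega$ be the least positive integer such that
$$\mathbb P\big(\max_{j\le \ell}|Z_j-jm_\omega|>r'_\omega\big)\le1/n.$$
These definitions make no reference to invariant measures or to $\mathcal N$.

Let $A_\epsilon$ be the set of good $a$ with $\liminf n^{-1}\log|D_n(a)|>3\epsilon$. The following two statements are proved in §4.

**Proposition 1.** *If $a\in A_\epsilon$, then $m_k=m(a)+O(n_k^{-1})$ and $\sigma_k=\sigma(a)+O(n_k^{-1/2})$.*

**Proposition 2.** *Let $a\in A_\epsilon$.*

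(i) *If the phase problem for $T_a$ satisfies the ASIP with error $O((\log n)^\beta)$, where $\beta\ge1$, then $r_k\ll k^\beta$.*

(ii) *If $\sigma(a)=0$, then $r_k'\ll k$.*

Proposition 1 shows in particular that $m$ and $\sigma$ are measurable. If $\nu(A_\epsilon)=1$, then the propositions give (4), and Theorem 4 follows from Lemma 1.

In general, [F1] shows that $\nu$ is a countable convex combination of absolutely continuous measures, each carried by some $A_\epsilon$. Take the same combination of the corresponding couplings. In each of them $W$ is a standard Brownian motion, so this remains true in the combination. Theorem 4 follows.

### 3.2. The proof of Theorem 2

Lemma 2(d) below extends Theorem 1 to the observables (2), and Lemma 2(e) shows that $\sigma>0$ when $s\neq0$. By Theorem 4 and the argument just given, it remains to treat parameters $a\in A_\epsilon$ with $\sigma(a)=0$.

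By the Borel–Cantelli lemma, for almost every $a$ and all large $k$,
$$\max_{j\le\ell_k}|f_{n_k+j}(a)-f_{n_k}(a)-jm_k|\le r'_k.$$
Sum over the blocks, using Propositions 1 and 2(ii). This gives $f_n(a)=nm(a)+O((\log n)^2)$, which is (1) with any Brownian motion. ∎

## 4. Completing the proofs: supplying the two propositions

Fix a good parameter $a$. We drop it from the notation, writing $T,\mu,\varphi,S_j,m,\sigma,x_j,D_j,\tau_j$.

### 4.1. Preliminaries

Let $\Delta=\{(y,j):y\in Y,\ 0\le j<R(y)\}$ be the Young tower of [F3], with $y$ identified with its $F$-itinerary. Let $\hat T$ be the tower map, $\hat\mu$ its ergodic absolutely continuous invariant probability measure, and $\pi(y,j)=T^jy$. Then $\pi_*\hat\mu=\mu$, and $R$ has exponential tails under $\hat\mu$.

Give two points on the same level the distance $\gamma^N$, where $N$ is the number of initial symbols they share. Points on different levels have distance $1$. Take $\gamma<1$ close enough to $1$. Then, for $\alpha$-Hölder $g$ on $X$, the function $g\circ\pi$ has Lipschitz norm $\ll\|g\|_\alpha$. Also, the density $\rho$ of $\hat\mu$ on the base is Lipschitz and bounded away from $0$.

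With this metric, $\hat T$ is itself a nonuniformly expanding map in the sense of [8] and [14]. Let $p:=\gcd R$. The following results hold for bounded Lipschitz $v:\Delta\to\mathbb R$.

**[T1]** ([25], [15], applied to $\hat T^p$) There is $\theta\in(0,1)$ such that for bounded measurable $w$,
$$\Big|\frac1p\sum_{i<p}\int v\cdot w\circ\hat T^{k+i}\,d\hat\mu-\int v\,d\hat\mu\int w\,d\hat\mu\Big|\ll\theta^k\|v\|_{\rm Lip}\|w\|_\infty .$$

**[T2]** ([14, §2.2]) We have $v-\int v\,d\hat\mu=M+\chi_0\circ\hat T-\chi_0$. Here the functions $M\circ\hat T^i$ are orthogonal in $L^2$, and $|\chi_0(y,j)|\ll1+j$.

**[T3]** ([8, main theorem]) The Birkhoff sums of $v$ satisfy the ASIP under $\hat\mu$ with error $O((\log n)^2)$.

**Lemma 2.** *There is a constant $C$ for which the following hold.*

(a) *We have $\mathrm{Leb}|_\Lambda\le C\mu$. For every interval $J\subset\Lambda$ and $k\ge0$,*
$$\Big\|\frac1p\sum_{i<p}T^{k+i}_*(\mathrm{Leb}|_J)-|J|\mu\Big\|_{\rm TV}\le C\theta^{k/2}.$$

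(b) *If $g:X\to[0,1]$ is $\alpha$-Hölder, then $\operatorname{Var}_\mu\big(\sum_{i<L}g\circ T^i\big)\le CL\log(2+\|g\|_\alpha)$.*

(c) *For all $j\geq1$ and $t\ge0$ we have $\mu\{|S_j|>C(j+t)\}\le Ce^{-t}$. Moreover, $\|S_j-jm\|_{L^2(\mu)}=\sigma\sqrt j+O(1)$.*

(d) *The sums $S_n$ satisfy the ASIP under $\mu$ with error $O((\log n)^2)$.*

(e) *If $\sigma=0$, then $s=0$ and $\mu\{|S_j-jm|>Ct\}\le Ce^{-t}$ for all $j\ge1$ and $t\ge0$.*

*Proof.* (a) By [F3], $\Lambda=\bigcup_{j\le j_0}T^jY$ for some $j_0$. So $J$ splits into a bounded number of intervals $T^jY'$, where $j\le j_0$ and $T^j$ is monotone on the interval $Y'\subset Y$. Lebesgue measure on $T^jY'$ is $T^j_*(|(T^j)'|\,\mathrm{Leb}|_{Y'})$. The first claim follows because $\mathrm{Leb}|_Y\ll\mu$ with bounded density.

For the second claim, approximate the indicator of $Y'$ to within $\theta^{k/2}$ in $L^1$ by a function with Lipschitz norm $O(\theta^{-k/2})$. Multiply it by $|(T^j)'|/\rho$, extend it by zero off the base, and apply [T1].

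(b) The covariances $c_k$ of $g$ and $g\circ T^k$ satisfy $|c_k|\le1$. By [T1], $|c_k+\dots+c_{k+p-1}|\ll\theta^k\|g\|_\alpha$. So every partial sum of $(c_k)$ is $O(\log(2+\|g\|_\alpha))$, and (b) follows.

(c), (d) Since $|F'|>1$ and $|T'|\le4$, we have $4^{-R(y)}\le|(T^j)'(y)|\le4^{R(y)}$ for $j\le R(y)$. Also
$$\sum_{i<j}\log|T^iy|=\log|(T^j)'(y)|-j\log2a.$$
Hence $|S_j(y)|\ll R(y)$ for $j\le R(y)$. Define
$$v(y,j):=\frac{S_{R(y)}(y)}{R(y)},\qquad u(y,j):=S_j(y)-jv(y,j).$$
Then $v$ is bounded, and it is Lipschitz by the two estimates in [F3]. Furthermore $|u|\ll R$, $u(y,0)=0$, and
$$\varphi\circ\pi=v+u\circ\hat T-u.$$
The tail bound in (c) follows from the exponential tails of $R$. These tails also give $u\circ\hat T^n\ll\log n$ almost surely, so (d) follows from [T3]. By [T2],
$$\varphi\circ\pi-m=M+\chi\circ\hat T-\chi,\qquad \chi:=\chi_0+u,\tag{8}$$
where $|\chi|\ll R$ and $\chi$ is bounded on the base. This gives the rest of (c), with $\sigma=\|M\|_2$.

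(e) If $\sigma=0$, then $M=0$, and (8) gives the tail bound. By the ergodic theorem,
$$\chi=\int\chi\,d\hat\mu-\lim_{N\to\infty}\frac1N\sum_{j<N}(S_j-jm)\circ\pi\quad\text{a.e.}$$
So $\chi=U\circ\pi$ for a function $U$ on $\Lambda$. This function is essentially bounded on $Y$, and
$$U\circ T^j=U+S_j-jm\quad\text{a.e. on }\Lambda.\tag{9}$$

Suppose that $s\ne0$. Replacing $\varphi$ by $-\varphi$ if necessary, assume that $s>0$. For $j\le j_0$, the function $S_j(y)$ is bounded above. It is bounded below as long as $T^jy$ stays away from the critical values $x_0,\dots,x_{j-1}$ of $T^j$.

Apply (9) on $Y$ for $j\le j_0$. It shows that $U$ is essentially bounded above on $\Lambda$. It also shows that $U$ is essentially bounded near $x_{j_0}$, since this point differs from $x_0,\dots,x_{j_0-1}$. But (9) then gives
$$U(T^{j_0+1}x)\le O(1)+s\log|x|\quad\text{for almost every }x\in\Lambda.$$
As $x\to0$ we have $T^{j_0+1}x\to x_{j_0}$, a contradiction. ∎

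The next lemma derives expansion from mixing, an idea that goes back to Nowicki and Sands [21].

**Lemma 3.** *There are $c,K_0,K_1>0$ such that:*

(a) *$|T^kI|\ge c$ for every interval $I\subset\Lambda$ and every $k\ge K_0\log(4/|I|)$;*

(b) *$|D_j|\ll n^{K_1}|D_n|$ for $0\le j\le n$.*

*Proof.* (a) If $K_0$ is large, Lemma 2(a) gives $\mu(\bigcup_{i<p}T^{k+i}I)\ge1/2$. This set has length at most $p4^p|T^kI|$. Since $\mu$ is absolutely continuous, (a) follows.

(b) Since $|T'|\le4$, part (a) implies that
$$|T^kI|\gg|I|^{\kappa}\quad\text{for all }k\ge0\text{ and }I\subset\Lambda,\qquad \kappa:=K_0\log4.$$
By [F1] we can choose $\delta\asymp n^{-3}$ such that $\delta\le|x_i|/(2n)$ for all $i\le n$ and every component of $\Lambda$ is longer than $2\delta$. By continuity there is an interval $I\subset\Lambda$, with $x_j$ as an endpoint, such that
$$\max_{0\le i\le n-j}|T^iI|=\delta.$$
On $I$ we have $|(T^{n-j})'|\le(1+\frac1{2n})^n|D_n/D_j|\le2|D_n/D_j|$. Applying the lower bound to the iterate of $I$ that has length $\delta$, we obtain
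$$\delta^\kappa\ll|T^{n-j}I|\le2\delta|D_n/D_j|.$$
This proves (b) with $K_1=3\kappa$. ∎

We now compare parameter and phase space. Distortion estimates of this type originate with Benedicks and Carleson [4].

**Lemma 4.** *Put $K:=K_1+Q+3$. For large $n$, the interval*
$$I:=\{b\in[1,2):|b-a|\le n^{-K}|D_n|^{-1}\}$$
*is $n$-tame. Moreover, $\omega:=\omega_n(a)$ and $J:=x_n(\omega)$ satisfy*
$$|\omega|\ll|D_n|^{-1},\qquad |J|\gg n^{-K},\qquad J\subset\Lambda,$$
*and $x_n'(b)/x_n'(a)=1+O(n^{-4})$ for $b\in\omega$.*

*Proof.* Let $j\le n$. Suppose that $|b-a|\le n^{-Q}$ and that $|x_i(b)-x_i|\le n^{-Q}|x_i|$ for all $i<j$. Then $D_i(b)/D_i=1+O(n^{1-Q})$ for $i\le j$. Since $\sum|D_i|^{-1}<\infty$, the formula in [F2] gives
$$x_j'(b)=D_j\big(\tau_j+O(n^{1-Q})\big).\tag{10}$$

We prove by induction on $j\le n$ that $x_j(\cdot)$ oscillates by at most $\frac12n^{-Q}|x_j|$ on $I$. If this holds for all smaller indices, then (10) holds on $I$. By Lemma 3(b), the oscillation is then
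$$\ll n^{-K}|D_j/D_n|\ll n^{-Q-3}.$$
Since $|x_j|\gg n^{-2}$, the induction closes when $n$ is large. Hence $I$ is $n$-tame, and $|\omega|\ge\frac12n^{-K}|D_n|^{-1}$.

By (7), the estimate (10) also holds on $\omega$ for all $j\le n$. As $\tau_j$ has a non-zero limit, there is $j_1$ such that for large $n$,
$$|x_j(\omega)|\asymp|D_j||\omega|\qquad(j_1\le j\le n).\tag{11}$$
The bounds on $|\omega|$, $|J|$ and $x_n'$ follow from (10) and (11).

It remains to show that $J\subset\Lambda$. The critical orbit is an infinite subset of $\Lambda$, and $\partial\Lambda$ is finite. So we may fix $i\ge j_1$ with $x_i$ in the interior of $\Lambda$. Choose a constant $B$ with $|J|\le B|D_n||\omega|$. Let $V$ be the closed interval with centre $x_i$ and radius $2B|D_i||\omega|$. For large $n$ we have $V\subset\Lambda$.

We claim that $(T^{j-i})'$ is within a factor $2$ of $D_j/D_i$ on $V$, for $i\le j\le n$. As long as this holds, (11) and (7) give
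$$|T^{j-i}V|\ll|D_j||\omega|\ll n^{-Q}|x_j|.$$
So each step changes the ratio of the derivatives by a factor $1+O(n^{-Q})$, and the claim follows by induction. Thus $T^{n-i}V$ contains the interval with centre $x_n$ and radius $B|D_n||\omega|$. Hence $J\subset T^{n-i}V\subset\Lambda$. ∎

### 4.2. Calculating the mean and variance of a block

Let $a\in A_\epsilon$ and let $k$ be large. We use the notation $n,\ell,\ell',Z_j,H$ of §3.1, with $b$ uniform in $\omega=\omega_n(a)$.

The map is frozen by means of the elementary inequality
$$|x_{n+j}(b)-T^j(x_n(b))|\le4^j|b-a|,\tag{12}$$
which follows by induction on $j$ (compare [1, §2.1]). By Lemma 4, the right-hand side is $\ll4^{\epsilon n}e^{-3\epsilon n}\le e^{-\epsilon n}$ for $j\le\ell$. So throughout the block, the critical orbit of $T_b$ follows an orbit of the fixed map $T$.

**Lemma 5.** *There are an integer $q\ll\log n$, a function $\Theta$ with $\|\Theta\|_{L^2(\mu)}\ll1$, and a coupling of $b$ with a point $y$ of law $\mu$ such that, outside an event of probability $O(n^{-4})$,*
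$$\max_{j\le\ell}|Z_j-S_j(y)|\ll\log n,\tag{13}$$
$$\big|Z_\ell-Z_{\ell'}-\big(S_{\ell-q}(y)-S_{\ell'-q}(y)\big)\big|\le\Theta(y).\tag{14}$$

*Proof.* Put $x:=x_n(b)$. By Lemma 4, $x$ has density $(1+O(n^{-4}))/|J|$ on $J$. By Lemma 2(a), its law is at most $O(n^K)\mu$.

Choose $q\asymp\log n$ with $\theta^{q/2}\le n^{-K-4}$. Let $t$ be uniform on $\{q,\dots,q+p-1\}$ and independent of $b$. By Lemma 2(a), the law of $T^tx$ is within $O(n^{-4})$ of $\mu$ in total variation. So there is $y$ of law $\mu$ with $y=T^tx$ outside an event of probability $O(n^{-4})$.

Apply Lemma 2(c) with tail probability $O(n^{-K-5})$, and take a union bound. Outside a further event of probability $O(n^{-4})$,
$$|\varphi(T^jx)|+|S_t(T^jx)|\ll\log n\qquad(0\le j\le\ell).\tag{15}$$
If $s\ne0$, this gives $|T^jx|\ge n^{-O(1)}$. In either case, (12) and the form (2) of $\varphi$ show that $\varphi(b,x_{n+j}(b))-\varphi(T^jx)$ is exponentially small in $n$. Hence
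$$Z_j=S_j(x)+o(1)\quad\text{uniformly for }j\le\ell.$$

Since $y=T^tx$, we have $S_j(x)-S_j(y)=S_t(x)-S_t(T^jx)$. So (13) follows from (15). Likewise $S_\ell(x)-S_{\ell'}(x)=S_{\ell-t}(y)-S_{\ell'-t}(y)$. This gives (14) with
$$\Theta:=1+\sum_{i=1}^p\big(|\varphi|\circ T^{\ell-q-i}+|\varphi|\circ T^{\ell'-q-i}\big).$$
Finally, $\varphi\in L^2(\mu)$ by Lemma 2(c). ∎

*Proof of Proposition 1.* Put $H^*:=S_{\ell-q}(y)-S_{\ell'-q}(y)$. It has the law of $S_{\ell-\ell'}$ under $\mu$. By Lemma 2(c), truncating $H^*$ to $[-n^2,n^2]$ changes it by $o(1)$ in $L^2$. Truncation is $1$-Lipschitz, so (14) gives
$$\|H-H^*\|_2\le\|\Theta\|_2+2n^2\cdot O(n^{-4})^{1/2}+o(1)\ll1.$$
By Lemma 2(c) again,
$$\mathbb EH=(\ell-\ell')m+O(1),\qquad \sqrt{\operatorname{Var}H}=\sigma\sqrt{\ell-\ell'}+O(1).$$
Since $\ell-\ell'\asymp n$, the proposition follows. ∎

### 4.3. Coupling a block with Brownian motion

An ASIP gives no rate for the probability that the approximation fails on a given block, whereas (3) requires a summable rate. We obtain one by counting the visits of a long orbit to a set of paths and estimating the variance of the count.

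We use Strassen's theorem [23] in the following form. Let $P,P'$ be laws on $\mathbb R^\ell$ with the maximum norm, and let $B^r$ denote the closed $r$-neighbourhood of a set $B$. If $P(B)\le P'(B^r)+\delta$ for every closed $B$, then $P$ and $P'$ can be coupled so that the distance exceeds $r$ with probability at most $\delta$.

**Lemma 6.** *Suppose that $S_n$ satisfies the ASIP under $\mu$ with error $O((\log n)^\beta)$, where $\beta\ge 1$. Then there is $C$ such that, for each large $\ell$, a point $y$ of law $\mu$ can be coupled with a Brownian motion $W$ so that*
$$\mathbb P\Big(\max_{j\le\ell}|S_j(y)-jm-\sigma W(j)|>C(\log\ell)^\beta\Big)\le C\ell^{-2}.$$

*Proof.* Put $\Gamma(y):=(S_j(y)-jm)_{1\le j\le\ell}$. Let $P$ be its law under $\mu$, and let $P'$ be the law of $(\sigma W(j))_{1\le j\le\ell}$. Define $\Gamma^*$ like $\Gamma$, but with $\log|x|$ replaced by $\log\max(|x|,e^{-\ell})$ in (2). By Lemma 2(c) with $j=1$, the measure of $\{\Gamma\ne\Gamma^*\}$ is exponentially small in $\ell$.

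Given a non-empty closed set $B\subset\mathbb R^\ell$, put
$$g:=\max\{0,\,1-\operatorname{dist}(\Gamma^*,B)\}.$$
Then $\|g\|_\alpha\le e^{O(\ell)}$ and $\int g\,d\mu\ge P(B)-O(\ell^{-2})$, uniformly in $B$.

Work on a space that carries the assumed ASIP, and put $L:=\ell^5$. Choose $C_0$ so that, with probability at least $0.9$, the error in the ASIP is at most $C_0(\log(j+2))^\beta$ at every time $j$. Put
$$r:=1+2C_0(6\log\ell)^\beta,\qquad \Gamma_i:=\big(\sigma W(i+j)-\sigma W(i)\big)_{1\le j\le\ell}.$$
For a suitable constant $C_1$ and large $\ell$, each of the following events has probability at least $0.9$.

1. We have $\|\Gamma(T^iy)-\Gamma_i\|_\infty\le r-1$ for all $i<L$. This follows from the choice of $C_0$.
2. We have $\Gamma(T^iy)=\Gamma^*(T^iy)$ for all $i<L$. This follows from a union bound.
3. We have $L^{-1}\sum_{i<L}g(T^iy)\ge\int g\,d\mu-C_1\ell^{-2}$. By Lemma 2(b), the average has variance $O(\ell/L)$, and Chebyshev's inequality applies.
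4. We have $L^{-1}\#\{i<L:\Gamma_i\in B^r\}\le P'(B^r)+C_1\ell^{-2}$. The vectors $\Gamma_i$ and $\Gamma_{i'}$ are independent when $|i-i'|\ge\ell$, so the variance is again $O(\ell/L)$.

Take an outcome in all four events. By the first two, $g(T^iy)>0$ implies $\Gamma_i\in B^r$. By the last two,
$$P(B)\le P'(B^r)+O(\ell^{-2}).$$
The constant does not depend on $B$, so Strassen's theorem completes the proof. ∎

*Proof of Proposition 2.* (i) Glue the couplings of Lemmas 5 and 6 along $y$. Outside an event of probability $O(n^{-2})$,
$$\max_{j\le\ell}|Z_j-jm-\sigma W(j)|\ll(\log n)^\beta,\qquad \max_{j\le\ell}|W(j)|\ll\sqrt{n\log n}.$$
By Proposition 1, replacing $m,\sigma$ by $m_k,\sigma_k$ adds $O(\sqrt{\log n})$ to the first bound. For large $k$ the exceptional probability is below $1/n$. Hence $r_k\ll k^\beta$.

(ii) By (13), Lemma 2(e) and Proposition 1, we have $\max_{j\le\ell}|Z_j-jm_k|\ll\log n$ outside an event of probability $O(n^{-2})$. Hence $r_k'\ll k$. ∎

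### 4.4. The proof of Theorem 3

For $\varphi=\log|T_a'|$ we have $S_n(a,1)=\log|D_n(a)|$, so Theorem 2 applies to this quantity. By [F2], $\log|x_n'(a)|=\log|D_n(a)|+O(1)$. It remains to prove that for good $a$,
$$-\log d_n(a)=\log|D_n|+O(\log n).\tag{16}$$

The interval $I$ of Lemma 4 contains no zero of $x_j(\cdot)$ with $j\le n$. Hence $d_n(a)\ge n^{-K}|D_n|^{-1}$.

For the opposite bound, let $\omega$ and $J$ be as in Lemma 4. By Lemma 3(a), after $O(\log n)$ iterates $J$ has length at least $c$. It then contains a member of a fixed finite family of intervals in $\Lambda$. By [F3], there are therefore $\delta>0$, independent of $n$, and $q\ll\log n$ with $T^qJ\supset[-\delta,\delta]$.

For large $n$ we have $4^q|\omega|<\delta$. So (12) shows that $x_{n+q}(\cdot)$ changes sign on $\omega$, and therefore
$$d_{n+q+1}(a)\le|\omega|\ll|D_n|^{-1}.$$
Given a large $N$, take $n=N-\lceil C\log N\rceil$, with $C$ so large that $n+q+1\le N$. Since $|D_N|\le4^{N-n}|D_n|$, we obtain $d_N(a)\le N^{O(1)}|D_N|^{-1}$. This proves (16). ∎
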